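\documentclass[12pt]{amsart}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{corol}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defin}[thm]{Definition}

\newcommand{\ga}{\gamma}
\newcommand{\de}{\delta}

\begin{document}

\title[Growth of geodesics and uniform security]
{A short proof of polynomial growth of geodesics in uniformly secure manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Suppose that $s$ point obstacles suffice to block the geodesics between any
two points of a compact Riemannian manifold. Burns and Gutkin showed that the
number of geodesics of length at most $T$ between two points is then bounded
by a polynomial in $T$. We derive their theorem from one short lemma, proved by
cutting each geodesic at the middle one of its passages through a finite set.
The lemma also gives their results on entropy, on the fundamental group, and on
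manifolds without conjugate points. A refinement lowers the degree of the
polynomial from $3+\log_2 s$ to $\log_2(s+2)$.
\end{abstract}

\maketitle

\section{Introduction}

One can ask two questions about the geodesics that run from a point $x$ of a
Riemannian manifold to a point $y$. How large is the number $n_T(x,y)$ of those
with length at most $T$? And how many point obstacles does it take to intercept
them all?

Burns and Gutkin \cite{BG} found that a uniform answer to the second question
controls the first. If $M$ is compact and $s$ obstacles suffice for every pair
of points, then $n_T(x,y)\le CT^d$ for large $T$, where $C$ and $d$ depend only
on $s$ and the injectivity radius. We give a simpler proof of this theorem. It
consists of Lemma~\ref{key} and the few lines that prove Theorem~\ref{main},
and it quotes no earlier result on counting or blocking geodesics.

The plan of cutting a geodesic at an obstacle, keeping the shorter piece, and
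repeating down to the injectivity radius comes from \cite{BG}. Its halving step
was found independently by Lafont and Schmidt \cite{LS}. The difficulty is that
the piece does not determine the geodesic: one has forgotten how many times the
geodesic returns to its endpoints. For this reason the earlier proofs carry out
the halving for a second counting function, which ignores geodesics with such
returns. They then need a further counting argument, based on a lower bound for
return times, to get back to $n_T$.

Our observation is that this detour disappears if one adds $x$ and $y$ to the
obstacles and cuts at the \emph{middle} passage through the enlarged set. Either
piece then determines the whole geodesic up to a parity. This gives a halving
inequality for $n_T$ itself.

The consequences for entropy and the fundamental group are in
Theorem~\ref{conseq}. For manifolds without conjugate points, one secure pair
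already forces flatness; see Theorem~\ref{nocp}. Section~\ref{last}, which is
not needed for any of this, improves the exponent.

\section{Background and Previous Results}

Manifolds are smooth, connected, without boundary, and of positive dimension.
A \emph{geodesic} is a unit speed geodesic segment $\ga:[0,\ell]\to M$ of length
$|\ga|=\ell>0$. Subsegments are reparametrized to start at time $0$. The
geodesic \emph{joins} $\ga(0)$ to $\ga(\ell)$, and it \emph{passes through} the
points $\ga(t)$ with $0<t<\ell$. Since $\ga$ is locally injective and $[0,\ell]$
is compact, $\ga$ lies in a given finite set at only finitely many times.

\subsection{Growth of $n_T(x,y)$}
Write $G(x,y)$ for the set of geodesics joining $x$ to $y$, where $x=y$ is
allowed. Let $n_T(x,y)$ be the number of them with length at most $T$, and put
$$
N(T)=\sup_{x,y\in M}n_T(x,y).
$$
These quantities may a priori be infinite. If $M$ is compact with injectivity
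radius $\de$, each $\exp_x$ is injective on the open ball of radius $\de$. Hence
\begin{equation}\label{base}
N(T)\le 1\qquad\text{for } T<\de .
\end{equation}

As in \cite{BG}, three published theorems serve to draw consequences from
polynomial growth. They play no part in proving it.
\begin{itemize}
\item Ma\~n\'e \cite{Mane}: the topological entropy of the geodesic flow of a
compact Riemannian manifold is
$$
h=\lim_{T\to\infty}\frac1T\log\int_{M\times M}n_T(x,y)\,dx\,dy .
$$
\item Gromov \cite{Grom}: a finitely generated group of polynomial growth is
virtually nilpotent.
\item Lebedeva \cite{Leb}: a compact Riemannian manifold without conjugate
points is flat if its fundamental group has polynomial growth.
\end{itemize}

\subsection{Security and insecurity}
We follow the terminology of \cite{BG}.

\begin{defin}
A geodesic in $G(x,y)$ is \emph{connecting} if it passes through neither $x$
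nor $y$. A \emph{blocking set} for $(x,y)$ is a set $B$ such that each connecting
geodesic passes through a point of $B$. The pair is \emph{secure} if it has a
finite blocking set. The manifold is \emph{totally insecure} if no pair is
secure. It is \emph{uniformly secure} if, for some $s<\infty$, every pair has a
blocking set with at most $s$ points. The least such $s$ is its
\emph{security threshold}.
\end{defin}

Compact flat manifolds are uniformly secure, with threshold bounded in terms of
the dimension; see Gutkin and Schroeder \cite{GS}. In the other direction,
Proposition~4.1 of \cite{BG} gives the estimate
\begin{equation}\label{old}
n_T(x,y)<\frac s2\Big(\frac T\de\Big)^{3+\log_2s}
\end{equation}
for a compact manifold with threshold $s$. It must be read for large $T$,
because $N(T)\ge1$ for all $T>0$. The proof combines Lemmas 3.1 and 3.2 of that
paper, the two steps described in the introduction. Gutkin \cite{Gut} later used
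the same two lemmas to treat blocking sets whose size grows with $T$. We know of
no earlier proof that avoids them.

\section{Key Lemma}

\begin{lem}\label{key}
Let $B$ be a finite blocking set for $(x,y)$, and put $Z=B\cup\{x,y\}$. Then for
all $T>0$
$$
n_T(x,y)\le 2\sum_{z\in Z}\big(n_{T/2}(x,z)+n_{T/2}(z,y)\big).
$$
\end{lem}

\begin{proof}
Let $\ga\in G(x,y)$ have length at most $T$. Whether or not it is connecting,
it passes through $Z$, so its passages through $Z$ divide it into $m\ge2$ arcs.
Cut it at the point $z\in Z$ that ends arc number $\lfloor m/2\rfloor$. This gives
an initial piece in $G(x,z)$ with $\lfloor m/2\rfloor$ arcs and a final piece in
$G(z,y)$ with $\lceil m/2\rceil$ arcs. One of them has length at most $T/2$.
Record that piece, whether it is initial or final, and the parity of $m$.

The right hand side of the inequality bounds the number of possible records,
and the record determines $\ga$. Indeed, the number of arcs in the piece and the
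parity give $m$. Since both endpoints of $\ga$ lie in $Z$, we recover $\ga$ by
prolonging the piece, forward if it is initial and backward if it is final,
until it consists of $m$ complete arcs.
\end{proof}

\section{Main Results}

We begin with the theorem of Burns and Gutkin
\cite[Theorem~4.2]{BG}.

\begin{thm}\label{main}
Let $M$ be a compact, uniformly secure Riemannian manifold with security
threshold $s$ and injectivity radius $\de$. Put $K=4(s+2)$. Then for all
$x,y\in M$ and $T\ge\de$
$$
n_T(x,y)\le K\Big(\frac T\de\Big)^{\log_2K}.
$$
\end{thm}

\begin{proof}
Lemma~\ref{key} applies to every pair with $|Z|\le s+2$, so $N(T)\le KN(T/2)$ for
all $T>0$. For $T\ge\de$ let $k=1+\lfloor\log_2(T/\de)\rfloor$. Then $T/2^k<\de$,
and \eqref{base} gives
$$
N(T)\le K^kN(T/2^k)\le K^k\le K(T/\de)^{\log_2K}.\qedhere
$$
\end{proof}

The exponent $2+\log_2(s+2)$ is no larger than the one in \eqref{old} when
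$s\ge2$. Proposition~\ref{sharp} improves on \eqref{old} for every $s$.

Next come the geometric consequences, which form Theorem~4.3 of \cite{BG}. Let
$\pi_1(M)$ act on the universal cover $\widetilde M$ by deck transformations, fix
$o\in\widetilde M$, and set
$$
V(T)=\#\{g\in\pi_1(M): d(o,go)\le T\}.
$$
This number is finite because the action is properly discontinuous.

\begin{thm}\label{conseq}
Let $M$ be a compact Riemannian manifold for which $N(T)$ has polynomial growth,
for instance a uniformly secure one. Then $h=0$ and $\pi_1(M)$ is virtually
nilpotent. If $M$ has no conjugate points, it is flat.
\end{thm}

\begin{proof}
Ma\~n\'e's formula gives $h=0$. For $g\ne1$, a minimizing geodesic from $o$ to
$go$ projects to a geodesic loop in the class $g$. Hence $V(T)\le 1+N(T)$. If
each element of a finite generating set moves $o$ by at most $L$, then at most
$V(Lr)$ group elements have word length at most $r$. Thus $\pi_1(M)$ has
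polynomial growth, and the theorems of Gromov and Lebedeva apply.
\end{proof}

Without conjugate points, all pairs have essentially the same counting function.
It is therefore enough to apply Lemma~\ref{key} to one of them.

\begin{thm}\label{nocp}
Let $M$ be a compact Riemannian manifold without conjugate points. If some pair
of points is secure, then $N(T)$ has polynomial growth. Consequently $h=0$ and
$M$ is flat.
\end{thm}

\begin{proof}
Let $D$ be the diameter of $M$. Given $p,q\in M$, choose lifts $\tilde p,\tilde q$
within distance $D$ of $o$. Distinct points of $\widetilde M$ are joined by exactly
one geodesic. So $n_T(p,q)$ counts the $g\in\pi_1(M)$ with
$0<d(\tilde p,g\tilde q)\le T$, and the triangle inequality gives
\begin{equation}\label{compare}
V(T-2D)-1\le n_T(p,q)\le V(T+2D).
\end{equation}
Apply Lemma~\ref{key} to the secure pair, and put $A=4|Z|+1$. By \eqref{compare},
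$$
V(T-2D)\le A\,V(T/2+2D)\qquad\text{for all } T>0.
$$
Taking $T=r+8D$, we see that the nondecreasing function $W(r)=V(r+6D)$ satisfies
$W(r)\le A\,W(r/2)$ for $r>0$. Hence $W(2^k)\le A^kW(1)$, and $V$ has polynomial
growth. By \eqref{compare}, so does $N$. Theorem~\ref{conseq} gives the rest.
\end{proof}

\begin{corol}\label{dich}
A compact Riemannian manifold without conjugate points is either flat and
uniformly secure, or totally insecure. If $h>0$, it is totally insecure.
\end{corol}

\begin{proof}
Combine Theorem~\ref{nocp} with the uniform security of compact flat manifolds
\cite{GS}.
\end{proof}

The second assertion is due to Burns and Gutkin \cite[Theorem~4.5]{BG} and to
Lafont and Schmidt \cite{LS}. The arXiv version of \cite{BG} proves the first for
nonpositive curvature, and derives the general case from a conjecture on entropy.
The general alternative is also stated in the seminar abstract \cite{Penn}, and
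we claim no priority for it.

\section{A refinement, an example and open problems}\label{last}

A more careful cut removes the parity, and convexity lets us use both pieces
instead of the shorter one.

\begin{prop}\label{sharp}
Under the hypotheses of Theorem~\ref{main}, for all $x,y\in M$ and $T\ge\de$
$$
n_T(x,y)\le 2(s+2)^2\Big(\frac T\de\Big)^{\log_2(s+2)}.
$$
In particular, \eqref{old} holds for all large $T$.
\end{prop}

\begin{proof}
Take $Z$ as in Lemma~\ref{key}, with $|Z|\le s+2$. Let $\ga:[0,\ell]\to M$ belong
to $G(x,y)$, and let $t_1<\dots<t_r$ be the times at which it passes through $Z$.
Let $a_i$ count its visits to $x$ during $[0,t_i)$, and let $b_i$ count its visits
to $y$ during $(t_i,\ell]$. Then $a_1=1\le b_1$ and $a_r\ge1=b_r$.

From $i$ to $i+1$, the difference $a_i-b_i$ gains $1$ if $\ga(t_i)=x$, gains $1$ if
$\ga(t_{i+1})=y$, and has no other change. The two gains cannot occur together,
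since $\ga|_{[t_i,t_{i+1}]}$ would then join $x$ to $y$ without passing through $Z$.
Hence $a_i=b_i$ for some $i$. Cut $\ga$ at such a time $t_i$ into an initial piece
$\ga'$ and a final piece $\ga''$. From $\ga'$ we read off $a_i=b_i$, and we recover
$\ga$ by prolonging $\ga'$ to its $b_i$-th subsequent visit to $y$. Symmetrically,
$\ga''$ determines $\ga$. So both $\ga\mapsto\ga'$ and $\ga\mapsto\ga''$ are injective
on $G(x,y)$.

Put $\phi(u)=\max(1-u,0)$ and
$$
F(T)=\sup_{x,y\in M}\ \sum_{\ga\in G(x,y)}\phi\big(|\ga|/T\big).
$$
Since $\phi$ is convex,
$$
\phi\big(|\ga|/T\big)\le\tfrac12\,\phi\big(2|\ga'|/T\big)+\tfrac12\,\phi\big(2|\ga''|/T\big).
$$
Summing over $\ga$ and using both injections gives $F(T)\le(s+2)F(T/2)$. The
function $F$ is nondecreasing, $F(\de)\le1$ by \eqref{base}, and $N(T)\le2F(2T)$.
With $k=\lceil\log_2(2T/\de)\rceil\le 2+\log_2(T/\de)$ we conclude that
$$
N(T)\le2F(2^k\de)\le2(s+2)^k,
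$$
which gives the estimate. The last assertion holds because $s+2<8s$.
\end{proof}

Flat tori show that little room is left in the exponent. On $\mathbb R^n/\Lambda$
the midpoints of the geodesics from $x$ to $y$ form a blocking set with at most
$2^n$ points, while $n_T(x,y)$ grows like $T^n$. For these manifolds the degree of
growth is therefore at least $\log_2s$.

Burns and Gutkin \cite{BG} and Lafont and Schmidt \cite{LS} conjectured that a
compact manifold in which every pair is secure must be flat. Bangert and Gutkin
\cite{BaG} confirmed this for surfaces of positive genus. Our arguments do not
settle the conjecture in the presence of conjugate points, even for uniformly
secure manifolds.

\begin{thebibliography}{99}

\bibitem{BaG} V. Bangert and E. Gutkin, {\em Insecurity for compact surfaces of
positive genus}, arXiv:0908.1138.

\bibitem{BG} K. Burns and E. Gutkin, {\em Growth of the number of geodesics
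between points and insecurity for Riemannian manifolds}, Discrete Contin. Dyn.
Syst. {\bf 21} (2008), 403--413. Statement numbers refer to arXiv:math/0701579.

\bibitem{Grom} M. Gromov, {\em Groups of polynomial growth and expanding maps},
Inst. Hautes \'Etudes Sci. Publ. Math. {\bf 53} (1981), 53--73.

\bibitem{Gut} E. Gutkin, {\em Topological entropy and blocking cost for geodesics
in Riemannian manifolds}, arXiv:0711.1662.

\bibitem{GS} E. Gutkin and V. Schroeder, {\em Connecting geodesics and security of
configurations in compact locally symmetric spaces}, Geom. Dedicata {\bf 118}
(2006), 185--208.

\bibitem{LS} J.-F. Lafont and B. Schmidt, {\em Blocking light in compact Riemannian
manifolds}, Geom. Topol. {\bf 11} (2007), 867--887.

\bibitem{Leb} N. D. Lebedeva, {\em On spaces of polynomial growth with no conjugate
points}, St. Petersburg Math. J. {\bf 16} (2005), 341--348.

\bibitem{Mane} R. Ma\~n\'e, {\em On the topological entropy of geodesic flows},
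J. Differential Geom. {\bf 45} (1997), 74--93.

\bibitem{Penn} Seminar abstract, Department of Mathematics, University of
Pennsylvania, \texttt{https://math.upenn.edu/node/7390}.

\end{thebibliography}

\end{document}
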